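# STATIONARITY, MOMENTS AND TAILS OF MULTIVARIATE GARCH PROCESSES: A DUAL RECURRENCE EQUATION APPROACH

Claude

*Autonomous unpublished manuscript*

We give a necessary and sufficient condition for the strict stationarity of the general multivariate GARCH$(p,q)$ model, including all BEKK models, with spherically distributed noise. The condition is that a Lyapunov exponent be negative. It requires neither a noise density nor irreducibility of the coefficients. The proof shows that every nonnegative linear functional of the conditional covariance matrix has the law of a series generated by a dual recursion. This also yields uniqueness, ergodicity and exact moment conditions. Under an irreducibility condition, satisfied by almost every BEKK$(1,1)$ model, every portfolio has Pareto tails. We further prove that integrated models are strictly stationary, even for nonspherical noise, and that the quasi-maximum-likelihood estimator is strongly consistent on the whole stationarity region.

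**1. Introduction.** Inference for the univariate GARCH model rests on a complete description of its stationary solutions. Nelson [21] and Bougerol and Picard [5] showed that such a solution exists precisely when a Lyapunov exponent is negative. The theorem of Kesten [18] then supplies its moments and tails; see [2]. These facts come from writing the model as a linear stochastic recurrence equation (SRE).

Straumann and Mikosch [26] based a general theory of the quasi-maximum-likelihood estimator (QMLE) on contractive SRE's, and nonlinear univariate models were studied further in [3, 24, 27]. As noted in [26], the method did not appear to extend to multivariate models.

In this paper we treat the general $d$-dimensional GARCH$(p,q)$, or vec, model [4],

$$X_t=H_t^{1/2}Z_t,\qquad t\in\mathbb Z,\tag{1.1}$$

$$H_t=C+\sum_{i=1}^p\mathcal A_i(X_{t-i}X_{t-i}^T)+\sum_{j=1}^q\mathcal B_j(H_{t-j}).\tag{1.2}$$

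Here $C$ is positive definite, and $\mathcal A_i,\mathcal B_j$ are linear maps on the symmetric matrices which preserve positive semidefiniteness. The BEKK models of Engle and Kroner [9], whose maps have the form $M\mapsto\sum_lA_lMA_l^T$, form a subclass; see [25].

The noise $(Z_t)$ is i.i.d. with $\mathbb EZ_0Z_0^T=I$. Except in Theorem 4.3, it is *spherical*: $OZ_0\overset d=Z_0$ for all orthogonal $O$. This covers the Gaussian and Student laws, and it makes the model independent of the choice of square root in (1.1).

The square root is the source of the difficulty. For $d\ge2$, substituting (1.1) into (1.2) gives in general a recursion which is neither linear, nor Lipschitz, nor monotone. Boussama, Fuchs and Stelzer [6] proved stationarity for BEKK models under the condition which gives $X_t$ a finite variance. This excludes integrated models. Drift criteria such as those of Cline [7] require ergodicity of an auxiliary chain and leave the case of a zero exponent open.

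Sharp conditions are known for models that can be rewritten as finite-dimensional linear SRE's. These are the constant correlation model [11] and BEKK models with Gaussian noise and no lagged $H_t$; see Nielsen and Rahbek [22], Pedersen and Wintenberger [23] and Matsui and Pedersen [20]. To our knowledge, neither a necessary and sufficient condition nor a tail theorem was available for the general model, even for Gaussian BEKK$(1,1)$.

We explain our method for $p=q=1$. If $H$ and $Q$ are positive semidefinite, then $H^{1/2}QH^{1/2}$ and $Q^{1/2}HQ^{1/2}$ have the same eigenvalues. Therefore

$$Z_0^TH^{1/2}QH^{1/2}Z_0\overset d=Z_0^TQ^{1/2}HQ^{1/2}Z_0.\tag{1.3}$$

The left-hand side is nonlinear in $H$, but the right-hand side is linear. The square root has been moved from the state to the test matrix. Iterating, we are led to the *dual recursion*

$$U_{t+1}=\mathcal B_1^*(U_t)+W_tW_t^T,\qquad W_t=\mathcal A_1^*(U_t)^{1/2}Z_t,$$

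where the star denotes the adjoint. The stationary solution then satisfies

$$\operatorname{tr}(U_0H_0)\overset d=\sum_{t=0}^\infty\operatorname{tr}(U_tC).$$

For $d=1$ this is Nelson's series. A symmetry of the kind (1.3) is familiar from isotropic recursions on positive definite matrices (see, e.g., [12]), and duality is a standard tool for linear particle systems [16]. We have not seen them used for GARCH models.

Our main results are the following.

1. A stationary solution exists if and only if a Lyapunov exponent $\gamma$ is negative. It is then unique in law and ergodic, and its finite moments are characterized exactly (Theorem 3.2).
2. Integrated models with a stable $\mathcal B$-part and nondegenerate noise are strictly stationary (Theorem 4.3).
3. Under an irreducibility condition, every portfolio $w^TX_t$ has exact Pareto tails (Theorem 5.1).

We do not obtain a necessary and sufficient condition for nonspherical noise, and we do not discuss asymptotic normality.

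Section 2 introduces the dual recursion and the exponent. Section 3 contains the stationarity theorem, and Section 4 applies it to particular models. Tails are studied in Section 5, and invertibility and consistency in Section 6.

**2. Preliminaries.**

2.1. *Notation.* Adding zero maps if necessary, we take $p=q=r$. Let $\mathbb S_+$ be the cone of positive semidefinite $d\times d$ matrices and $\mathcal K=\mathbb S_+^r$. We write $s\le s'$ if $s'-s\in\mathcal K$. For $u,s\in\mathcal K$ and $G\in\mathbb S_+$, put

$$\langle u,s\rangle=\sum_{k=1}^r\operatorname{tr}(u^{(k)}s^{(k)}),\qquad \mathbf 1=(I,\dots,I),\qquad |s|=\langle\mathbf 1,s\rangle,\qquad \iota(G)=(G,0,\dots,0).$$

Since $s\le|s|\mathbf 1$, we have $0\le\langle u,s\rangle\le|u||s|$. If a linear map $\mathbf L$ preserves $\mathcal K$, then so does $\mathbf L^*$, and its spectral radius is $\rho(\mathbf L)=\lim|\mathbf L^n\mathbf 1|^{1/n}$.

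The symbol $\preceq$ denotes the usual stochastic order, $\zeta$ is the first coordinate of $Z_0$, and $c$ is a positive constant which may change from line to line. We set

$$J=\{\alpha>0:\mathbb E|Z_0|^{2\alpha}<\infty\}\supset(0,1].$$

2.2. *State space form.* A *stationary solution* is a strictly stationary process $((X_t,H_t,Z_t))$, on some probability space, which satisfies (1.1)–(1.2) with $H_t\in\mathbb S_+$ and in which $Z_t$ is independent of the process before time $t$. We do not require $H_t$ to be a function of the past noise.

Define $S_t\in\mathcal K$ by $S_t^{(1)}=H_t$ and, for $2\le k\le r$,

$$S_t^{(k)}=\sum_{i=k}^r\big[\mathcal A_i(X_{t+k-1-i}X_{t+k-1-i}^T)+\mathcal B_i(H_{t+k-1-i})\big].$$

Then

$$S_{t+1}=\mathbf C+\mathbf BS_t+\mathbf A(X_tX_t^T),\qquad X_t=(S_t^{(1)})^{1/2}Z_t,\tag{2.1}$$

where $\mathbf C=\iota(C)$, $\mathbf A(G)^{(k)}=\mathcal A_k(G)$ and $(\mathbf Bs)^{(k)}=\mathcal B_k(s^{(1)})+s^{(k+1)}$, with $s^{(r+1)}=0$.

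Equation (2.1) defines a Markov chain on $\mathcal K$. It is Feller because the square root is continuous. Stationary solutions correspond to its invariant probability measures.

We write $(\bar S_t)$ for the chain with $C=0$. Both chains satisfy

$$S^{(1)}_{t+k-1}\ge S_t^{(k)},\qquad 1\le k\le r.\tag{2.2}$$

The mean of one step of $(\bar S_t)$ is given by the map $\mathbf Ms=\mathbf Bs+\mathbf A(s^{(1)})$. For $r=1$ we have $\mathbf B=\mathcal B_1$ and $\mathbf M=\mathcal A_1+\mathcal B_1$.

2.3. *The dual recursion.* The dual chain on $\mathcal K$ is

$$U_{t+1}=\mathbf B^*U_t+\iota(W_tW_t^T),\qquad W_t=(\mathbf A^*U_t)^{1/2}Z_t.\tag{2.3}$$

Note that $U_{t+1}^{(k+1)}=U_t^{(k)}$. The chains $(U_t)$ and $(\bar S_t)$ are homogeneous: multiplying the initial value by $a>0$ multiplies the path by $a$. Moreover,

$$|U_{t+1}|\le c(1+|Z_t|^2)|U_t|,\qquad|\bar S_{t+1}|\le c(1+|Z_t|^2)|\bar S_t|.\tag{2.4}$$

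LEMMA 2.1. *Let $S_0=s$ and $U_0=u$. For every $C\in\mathbb S_+$, including $C=0$, and every $n\ge0$,*

$$\langle u,S_n\rangle\overset d=\sum_{t=0}^{n-1}\langle U_t,\mathbf C\rangle+\langle U_n,s\rangle.\tag{2.5}$$

PROOF. Put $H=s^{(1)}$ and $Q=\mathbf A^*u$. Then

$$\langle u,S_1\rangle=\langle u,\mathbf C\rangle+\langle u,\mathbf Bs\rangle+Z_0^TH^{1/2}QH^{1/2}Z_0,$$

$$\langle U_1,s\rangle=\langle u,\mathbf Bs\rangle+Z_0^TQ^{1/2}HQ^{1/2}Z_0.$$

With $F=Q^{1/2}H^{1/2}$, the two quadratic forms have matrices $F^TF$ and $FF^T$, which are orthogonally conjugate. This proves (1.3) and the case $n=1$.

For general $n$, run the two chains independently and set

$$Y_k=\sum_{t<k}\langle U_t,\mathbf C\rangle+\langle U_k,S_{n-k}\rangle.$$

Conditionally on $U_0,\dots,U_k$ and $S_{n-k-1}$, the case $n=1$ shows that $Y_k$ and $Y_{k+1}$ have the same law. Hence $Y_0\overset d=Y_n$. □

2.4. *The Lyapunov exponent.* Start the model without intercept at $\bar S_0=\mathbf 1$, and let $N_n=|\bar S_n|$. Define

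$$\gamma=\inf_{n\ge1}\frac1n\mathbb E\log N_n,\qquad\Lambda(\alpha)=\inf_{n\ge1}\frac1n\log\mathbb EN_n^\alpha,\quad\alpha\in J.\tag{2.6}$$

By (2.4), these quantities lie in $[-\infty,\infty)$.

LEMMA 2.2. (i) *If $U_0=\mathbf 1$, then $|U_n|\overset d=N_n$. For arbitrary initial values, $|U_n|\preceq|U_0|N_n$ and $|\bar S_n|\preceq|\bar S_0|N_n$.*

(ii) *The infima in (2.6) are limits, $\Lambda$ is convex, and $\gamma=\lim_{\alpha\downarrow0}\Lambda(\alpha)/\alpha$.*

(iii) *$\Lambda(1)=\log\rho(\mathbf M)$ and $\gamma\ge\log\rho(\mathbf B)$.*

PROOF. (i) Apply (2.5) with $C=0$. Taking $s=\mathbf 1$ gives $|U_n|\overset d=\langle u,\bar S_n\rangle\le|u|N_n$, with equality if $u=\mathbf 1$. Taking $u=\mathbf 1$ gives the bound for $\bar S_n$.

(ii) By (i) and the Markov property, $N_{n+m}\preceq N_nN_m'$, where $N'_m$ is an independent copy of $N_m$. So $\mathbb E\log N_n$ and $\log\mathbb EN_n^\alpha$ are subadditive. Convexity follows from Hölder's inequality.

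Jensen's inequality gives $\alpha\gamma\le\Lambda(\alpha)$. Conversely, for each $n$,

$$\frac{\Lambda(\alpha)}\alpha\le\frac1{n\alpha}\log\mathbb EN_n^\alpha\to\frac1n\mathbb E\log N_n,\qquad\alpha\downarrow0.$$

(iii) We have $\mathbb E\bar S_n=\mathbf M^n\mathbf 1$ and $\bar S_n\ge\mathbf B^n\mathbf 1$. □

**3. The model: stationarity, ergodicity and moments.** For the dual chain started at $u$, put

$$\Sigma(u)=\sum_{t\ge0}\langle U_t,\mathbf C\rangle,\qquad R(u)=\sum_{t\ge0}|U_t|.$$

Since $C$ is positive definite and $U_{t+1}^{(k+1)}=U_t^{(k)}$,

$$c^{-1}\Sigma(u)\le R(u)\le c\,(|u|+\Sigma(u)).\tag{3.1}$$

The next lemma is the key to necessity. It also settles the critical case $\gamma=0$.

LEMMA 3.1. *If $\mathbb P(\Sigma(\mathbf 1)<\infty)>0$, then $\gamma<0$.*

PROOF. By (2.5) with $s=0$, the $n$th partial sum of $\Sigma(u)$ is distributed as $\langle u,S_n\rangle\le|u||S_n|$. Also, $|S_n|$ is distributed as the $n$th partial sum of $\Sigma(\mathbf 1)$. Thus $\Sigma(u)\preceq|u|\Sigma(\mathbf 1)$ for $u\neq0$. By (3.1) there are $M>1$ and $\eta>0$ such that

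$$\mathbb P(R(u)\le M|u|)\ge\eta\qquad\text{for all }u\in\mathcal K.$$

Start the dual chain at $\mathbf 1$, and let

$$R_t=\sum_{k\ge t}|U_k|,\qquad E_t=\{R_t\le M|U_t|\}.$$

By the Markov property, $\mathbb P(E_t\mid U_0,\dots,U_t)\ge\eta$. Since $E_t\subset\{R_0<\infty\}$, Lévy's zero–one law shows that $R_0<\infty$ a.s.

The sequence $(R_t)$ is nonincreasing, and on $E_t$ we have $R_{t+1}=R_t-|U_t|\le(1-1/M)R_t$. With $V_n=\sum_{t<n}1_{E_t}$, it follows that

$$|U_n|\le R_n\le R_0e^{-V_n/M},\qquad\mathbb EV_n\ge\eta n.$$

Let $D_n=\{R_0>e^{\sqrt n}\}$. Then

$$\frac1n\log|U_n|\le\frac1{\sqrt n}-\frac{V_n}{Mn}+1_{D_n}\Big(1+\frac1n\log^+|U_n|\Big).$$

By (2.4), $n^{-1}\log^+|U_n|$ is bounded by a constant plus an average of i.i.d. integrable variables, so it is uniformly integrable. Also $\mathbb P(D_n)\to0$. Taking expectations gives $\gamma\le-\eta/M$. □

THEOREM 3.2. *The equations (1.1)–(1.2) have a stationary solution if and only if $\gamma<0$. More precisely:*

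(i) *If $\gamma<0$, the stationary solution is unique in law and ergodic. The chain $(S_n)$ converges in law to the stationary distribution from every initial value, and the stationary state satisfies*

$$\langle u,S_0\rangle\overset d=\Sigma(u),\qquad u\in\mathcal K.\tag{3.2}$$

(ii) *If $\gamma\ge0$, then $|S_n|\to\infty$ in probability from every initial value.*

(iii) *If $\gamma<0$ and $\alpha\in J$, then $\mathbb E|X_0|^{2\alpha}<\infty$ if and only if $\Lambda(\alpha)<0$. This holds for all sufficiently small $\alpha$.*

PROOF. We first observe that

$$\Lambda(\alpha)<0\quad\Longleftrightarrow\quad\mathbb ER(\mathbf 1)^\alpha<\infty,\qquad\alpha\in J.\tag{3.3}$$

Indeed, if $\Lambda(\alpha)<0$, then $\mathbb E|U_t|^\alpha$ decays geometrically for every initial value $u$. Hence $\mathbb ER(u)^\alpha<\infty$, by Minkowski's inequality if $\alpha\ge1$ and by subadditivity of $x^\alpha$ otherwise. Conversely, if $\mathbb ER(\mathbf 1)^\alpha<\infty$, dominated convergence gives $\mathbb EN_n^\alpha\to0$, and $\Lambda(\alpha)<0$ by (2.6).

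(i) By Lemma 2.2, $\Lambda(\alpha)<0$ for small $\alpha$. Thus $R(u)<\infty$ a.s. and $U_n\to0$ a.s. By (2.5), $\langle u,S_n\rangle$ converges in law to $\Sigma(u)$, whatever the initial value.

The choice $u=\mathbf 1$ shows that $(S_n)$ is tight. A law on $\mathcal K$ is determined by its Laplace transform on $\mathcal K$. Hence $S_n$ converges in law to a limit $\pi$ which satisfies (3.2) and does not depend on the initial value.

By the Feller property $\pi$ is invariant, and the convergence shows that there is no other invariant law. The Markov chain $((S_t,Z_t))$ therefore also has a unique invariant law, so its stationary version is ergodic.

(ii) By Lemma 3.1, $\Sigma(\mathbf 1)=\infty$ a.s. Now use (2.5) with $u=\mathbf 1$. In particular, no invariant probability measure exists.

(iii) Conditionally on $H_0$,

$$d^{-1}(\operatorname{tr}H_0)\zeta^2\preceq|X_0|^2\le(\operatorname{tr}H_0)|Z_0|^2.$$

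Together with (2.2), this shows that $\mathbb E|X_0|^{2\alpha}<\infty$ if and only if $\mathbb E|S_0|^\alpha<\infty$. Now apply (3.2), (3.1) and (3.3). □

REMARK 3.3. Stationarity does not depend on $C$, and it is certified by any single $n$ with $\mathbb E\log N_n<0$. Since $\mathbb EN_n^\alpha$ is continuous in the coefficients, $\Lambda(\alpha)$ is upper semicontinuous in them, and the stationarity region is relatively open. The finite variance condition $\rho(\mathbf M)<1$ is the case $\alpha=1$ of (iii).

REMARK 3.4. Lemma 2.1 explains in what sense contraction survives. For initial values $s$ and $s'$, the two versions of $\langle u,S_n\rangle$ can be coupled so that they differ by $\langle U_n,s-s'\rangle$. This tends to zero exponentially fast a.s. when $\gamma<0$. The coupling depends on $u$, and it is not the one obtained by feeding the same noise into (2.1).

**4. Examples: stationarity.**

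4.1. *BEKK models with an explicit exponent.* Let $r=1$, $\mathcal A_1(G)=AGA^T$ and $\mathcal B_1(G)=BGB^T$.

EXAMPLE 4.1. Let $A=aD$ and $B=bD$ for an arbitrary matrix $D$. Started at $ww^T$, the dual chain keeps rank at most one:

$$U_n=\prod_{t<n}(a^2\zeta_t^2+b^2)\,(D^T)^nww^TD^n,$$

where the $\zeta_t$ are i.i.d. copies of $\zeta$. We have $N_n=\sum_i\langle\mathbf e_i\mathbf e_i^T,\bar S_n\rangle$ for the standard basis $(\mathbf e_i)$. Lemma 2.1 therefore gives

$$\Lambda(\alpha)=2\alpha\log\rho(D)+\log\mathbb E(a^2\zeta^2+b^2)^\alpha.$$

Stationarity is equivalent to $2\log\rho(D)+\mathbb E\log(a^2\zeta^2+b^2)<0$. The case $b=0$ agrees with the condition of [22].

EXAMPLE 4.2. Let $A$ and $B$ be lower triangular. Then

$$\Lambda(\alpha)=\max_i\log\mathbb E(a_{ii}^2\zeta^2+b_{ii}^2)^\alpha,\qquad\gamma=\max_i\mathbb E\log(a_{ii}^2\zeta^2+b_{ii}^2).$$

Thus spillover coefficients of any size have no effect on stationarity.

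For the lower bound on $\Lambda$, start the dual chain at $\mathbf e_i\mathbf e_i^T$. Its range stays in the span of $\mathbf e_1,\dots,\mathbf e_i$. Given the past, $(U_{t+1})_{ii}$ is then distributed as $(a_{ii}^2\zeta^2+b_{ii}^2)(U_t)_{ii}$.

For the upper bound, note that $DH^{1/2}Z_0\overset d=(DHD^T)^{1/2}Z_0$. By Lemma 2.2(i), $\Lambda$ is therefore unchanged when $A$ and $B$ are conjugated by an invertible $D$. With $D=\operatorname{diag}(\varepsilon,\dots,\varepsilon^d)$ and $\varepsilon\downarrow0$, the conjugated matrices tend to their diagonal parts. In the diagonal model each $(\bar S_t)_{ii}$ follows the univariate recursion above. Upper semicontinuity completes the proof.

4.2. *Integrated models.* The model is called integrated if $\rho(\mathbf M)=1$.

THEOREM 4.3. *Let $(Z_t)$ be i.i.d., not necessarily spherical, with $\mathbb EZ_0Z_0^T=I$. Suppose $Z_0^TQZ_0$ is nonconstant for every nonzero $Q\in\mathbb S_+$. If $\rho(\mathbf M)\le1$ and $\rho(\mathbf B)<1$, there is a stationary solution with $\mathbb E|X_0|^{2\alpha}<\infty$ for all $\alpha<1$. For spherical noise, $\Lambda(\alpha)<0$ for all $\alpha\in(0,1)$.*

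PROOF. Fix $\alpha\in(0,1)$. Let $Y=Z_0^TQZ_0$ with $Q\in\mathbb S_+$ and $\operatorname{tr}Q=1$, so that $\mathbb EY=1$. By compactness, $\mathbb E\min((Y-1)^2,1)$ is bounded away from zero uniformly in $Q$. Moreover,

$$(1+y)^\alpha\le1+\alpha y-c\min(y^2,1),\qquad y\ge-1.$$

So there is $c_0\in(0,1)$, independent of $Q$, such that

$$\mathbb E(1-x+xY)^\alpha\le1-c_0x^2\le(1-c_0x^2)^\alpha,\qquad0\le x\le1.$$

For $0<\varepsilon\le c_0$ put $\delta=\varepsilon^2/c_0\le\varepsilon$. Then

$$1-c_0x^2\le1+\delta-2\varepsilon x\le(1+\delta)(1-x+e^{-\varepsilon}x).$$

By homogeneity,

$$\mathbb E(b+aY)^\alpha\le(1+\delta)^\alpha(b+e^{-\varepsilon}a)^\alpha,\qquad a,b\ge0.\tag{4.1}$$

Let $\mathbf M_ys=\mathbf Bs+e^{-y}\mathbf A(s^{(1)})$. Since $|\mathbf M_y^n\mathbf 1|$ is a polynomial in $e^{-y}$ with nonnegative coefficients, $y\mapsto\log\rho(\mathbf M_y)$ is convex (cf. [19]). It is nonpositive at $0$. It is negative for large $y$, because $\rho(\mathbf B)<1$. Hence $\log\rho(\mathbf M_\varepsilon)\le-c\varepsilon$ for small $\varepsilon$.

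As $\delta$ is of order $\varepsilon^2$, we can choose $\varepsilon$ so that $\mathbf L=(1+\delta)\mathbf M_\varepsilon$ has spectral radius less than one. Then $v=\sum_{n\ge0}(\mathbf L^*)^n\mathbf 1$ satisfies

$$v\ge\mathbf 1,\qquad\mathbf L^*v=v-\mathbf 1\le\lambda v\quad\text{for some }\lambda\in(0,1).$$

If $\bar S_0=s$, then $\langle v,\bar S_1\rangle=b+aY$ with $b=\langle v,\mathbf Bs\rangle$, $a=\langle v,\mathbf A(s^{(1)})\rangle$ and $Y$ as above. By (4.1),

$$\mathbb E\langle v,\bar S_1\rangle^\alpha\le\langle v,\mathbf Ls\rangle^\alpha\le\lambda^\alpha\langle v,s\rangle^\alpha.$$

In the spherical case this gives $\Lambda(\alpha)<0$. In general it gives

$$\mathbb E\langle v,S_{t+1}\rangle^\alpha\le\lambda^\alpha\,\mathbb E\langle v,S_t\rangle^\alpha+\langle v,\mathbf C\rangle^\alpha.$$

So for the chain started at $0$, $\sup_t\mathbb E|S_t|^\alpha<\infty$ for every $\alpha<1$. By the Feller property, any limit point of the Cesàro averages of its laws is invariant. It has the required moments by Fatou's lemma. □

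For spherical noise, the condition $\rho(\mathbf B)<1$ is necessary, by Lemma 2.2(iii).

**5. The tails of the stationary solution.** We impose two conditions.

T.1 The support of $Z_0$ is $\mathbb R^d$, and the interval $J$ is open.

T.2 For every initial value $u\ne0$ there is $t\ge0$ such that $\mathbf A^*U_t$ is positive definite with positive probability.

Condition T.1 holds for the Gaussian and Student laws. Condition T.2 is verified in Example 5.5.

THEOREM 5.1. *Assume $\gamma<0$, T.1 and T.2. Then $\Lambda$ has exactly one zero $\kappa\in J$. There is a continuous function $\psi$, positive on $\mathcal K\setminus\{0\}$, such that the stationary solution satisfies*

$$\lim_{x\to\infty}x^\kappa\,\mathbb P(\langle u,S_0\rangle>x)=\psi(u),\qquad u\in\mathcal K.$$

*In particular, for every $w\ne0$,*

$$\lim_{x\to\infty}x^{2\kappa}\,\mathbb P(w^TX_0>x)=\tfrac12\,\mathbb E|\zeta|^{2\kappa}\,\psi(\iota(ww^T))>0.\tag{5.1}$$

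For integrated models, $\kappa=1$. If $2\kappa$ is not an integer, (5.1) implies that $X_0$ is multivariate regularly varying, by Theorem 1.1 of [1].

The proof adapts three classical devices. They are the eigenfunction of Kesten [18] and Guivarc'h and Le Page [14], the Choquet–Deny argument as presented in [10], Chapter XI, and Goldie's formula for the constant [13]. Lemma 2.1 takes the place of linearity.

Below, $S$ has the stationary law and is independent of the dual chain, and $\Omega=\{u\in\mathcal K:|u|=1\}$. Conditions T.1 and T.2 imply the following accessibility property:

$$\text{for each }u\ne0\text{ there are }t\ge1\text{ and }\bar u\in\mathcal K\text{ with }\bar u+\iota(ww^T)\in\operatorname{supp}U_t\text{ for all }w\in\mathbb R^d.\tag{5.2}$$

Indeed, choose $u'$ in the support of some $U_{t-1}$ with $\mathbf A^*u'$ positive definite, and take $\bar u=\mathbf B^*u'$.

LEMMA 5.2. *The function $\Lambda$ has a unique zero $\kappa\in J$. Moreover:*

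(i) *There is a probability measure $\nu$ on $\Omega$ such that, if $U_0\sim\nu$, then $\mathbb Ef(U_1)=\mathbb Ef(U_0)$ for every continuous $\kappa$-homogeneous $f$ on $\mathcal K$. It satisfies $\nu(u^{(1)}\ne0)>0$.*

(ii) *There is a continuous $\kappa$-homogeneous function $e$, positive on $\mathcal K\setminus\{0\}$, such that $(e(U_t))$ is a martingale for every initial value.*

PROOF. By T.2 and the compactness of $\Omega$, there are $m\ge1$ and $\eta>0$ with the following property. From every $u\in\Omega$, with probability at least $\eta$, we have $\operatorname{tr}\mathbf A^*U_t>\eta$ for some $t<m$.

At the first such time, given the past, $|U_{t+1}|\ge|W_t|^2\succeq\eta\zeta^2/d$. Repeating this $k$ times and using the strong Markov property and homogeneity, we obtain

$$\sum_{t=k}^{km}\mathbb EN_t^\alpha\ge b(\alpha)^k,\qquad b(\alpha)=\eta(\eta/d)^\alpha\,\mathbb E|\zeta|^{2\alpha}.$$

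Hence $\Lambda$ is finite on $J$, and it is positive wherever $b(\alpha)>1$. By T.1, this happens near the right end of $J$. Since $\Lambda$ is convex and negative near $0$, it has exactly one zero.

(i) Identify $C(\Omega)$ with the continuous $\kappa$-homogeneous functions on $\mathcal K$. The operator $Tf(u)=\mathbb E[f(U_1)\mid U_0=u]$ preserves this space, by (2.4). For $0<z<1$, normalize the positive functional

$$f\mapsto\sum_{n\ge0}z^nT^nf(\mathbf 1)$$

to a probability measure on $\Omega$. The normalizing constant is $\sum z^n\mathbb EN_n^\kappa$. It is finite because $\Lambda(\kappa)=0$, and it diverges as $z\uparrow1$ because $\mathbb EN_n^\kappa\ge1$ by (2.6). So any weak limit point $\nu$ satisfies $\nu T=\nu$.

Since $U_1^{(k+1)}=U_0^{(k)}$, the integral $\int(\operatorname{tr}u^{(k)})^\kappa\,\nu(du)$ does not depend on $k$. It is therefore positive.

(ii) The same construction gives a measure $\bar\nu$ for the chain $(\bar S_t)$. Put

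$$e(u)=\int\langle u,s\rangle^\kappa\,\bar\nu(ds).$$

Lemma 2.1 with $C=0$ and the invariance of $\bar\nu$ give $Te=e$.

By (2.2) and invariance, $\int(\operatorname{tr}s^{(1)})^\kappa d\bar\nu\ge\int(\operatorname{tr}s^{(k)})^\kappa d\bar\nu$ for all $k$. Hence $\bar\nu(s^{(1)}\ne0)>0$, and $e(\iota(ww^T))>0$ for some $w$. As $e$ is continuous and nondecreasing, (5.2) gives $e(u)=T^te(u)>0$ for all $u\ne0$. □

LEMMA 5.3. *For all $x>0$, $\mathbb P(|S|>x)\le cx^{-\kappa}$.*

PROOF. By (3.1) and (3.2) it suffices to bound the tail of $R(u)$ for $u\in\Omega$. Let $\tau_{-1}=0$ and $\tau_j=\inf\{t:|U_t|>2^j\}$ for $j\ge0$. The maximal inequality for $(e(U_t))$ gives $\mathbb P(\tau_j<\infty)\le c2^{-j\kappa}$.

Put $m=\kappa+1$ and choose $\alpha<\kappa$, so that $\Lambda(\alpha)<0$. Uniformly over $|U_0|\le1$,

$$\Big\|\sum_t\min(|U_t|,1)\Big\|_m\le\sum_t(\mathbb EN_t^\alpha)^{1/m}<\infty.$$

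Let $Y_j=\sum_{\tau_{j-1}\le t<\tau_j}|U_t|$. All its terms are at most $2^j$. By the strong Markov property and homogeneity,

$$\mathbb EY_j^m\le c2^{jm}\,\mathbb P(\tau_{j-1}<\infty)\le c2^j.$$

Minkowski's inequality yields $\mathbb E(Y_0+\dots+Y_k)^m\le c2^k$. On $\{\tau_k=\infty\}$ this sum equals $R(u)$. Therefore

$$\mathbb P(R(u)>2^k)\le c2^{-k\kappa}+c2^{k-km}\le c2^{-k\kappa}.\qquad\square$$

Call a bounded function $g$ on $\mathcal K\setminus\{0\}$ *admissible* if it has two properties:

- the dilates $g(a\,\cdot)$, $a>0$, are equicontinuous on compact sets;
- $\mathbb E[(ge)(U_1)\mid U_0=u]=(ge)(u)$ for all $u\neq0$, where $(ge)(0)=0$.

Linear combinations, dilates and locally uniform limits of dilates of an admissible function are admissible.

LEMMA 5.4. *Every admissible function is constant.*

PROOF. Fix $u_*=\iota(ww^T)$ with $w\ne0$. Suppose an admissible $g$ attains its supremum $M$ at $u$. The nonnegative continuous function $(M-g)e$ then has mean zero at $U_t$, so it vanishes on the support of $U_t$. By (5.2), $g(\bar u+xu_*)=M$ for all $x>0$. Equicontinuity of the dilates gives

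$$g(xu_*)\to M,\qquad x\to\infty.\tag{5.3}$$

Now let $g$ be any admissible function, let $a>1$, and let $M=\sup_u[g(au)-g(u)]$. Choose $x_n>0$ and $u_n\in\Omega$ such that the supremum is approached along $x_nu_n$. By the Arzelà–Ascoli theorem, we may assume that $u_n\to u$ and $g(x_n\,\cdot)\to\tilde g$ locally uniformly.

The admissible function $\tilde g(a\,\cdot)-\tilde g$ attains its supremum $M$ at $u$. By (5.3),

$$\tilde g(a^{k+1}u_*)-\tilde g(a^ku_*)\to M.$$

Since $\tilde g$ is bounded, $M=0$. The same holds for $-g$, so $g$ is invariant under dilations. It therefore attains its maximum and its minimum, and both equal $g(u_*)$ by (5.3). □

PROOF OF THEOREM 5.1. Put $F_x(u)=x^\kappa\,\mathbb P(\langle u,S\rangle>x)$. By Lemma 5.3, $F_x(u)\le c|u|^\kappa$. By Lemma 2.1 and stationarity,

$$\langle u,S\rangle\overset d=\langle u,\mathbf C\rangle+\langle U_1,S\rangle,\qquad U_0=u.\tag{5.4}$$

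*Step* 1: *subsequential limits.* For $\delta>0$ let

$$\phi(y)=\min(1,(y-1)^+/\delta),\qquad f_x(u)=x^\kappa\,\mathbb E\phi(\langle u,S\rangle/x).$$

Then

$$f_x(au)=a^\kappa f_{x/a}(u),\qquad f_x\le F_x\le(1+\delta)^\kappa f_{x/(1+\delta)}.\tag{5.5}$$

Let $\eta=\min(1,\kappa/2)$. For $|u|,|u'|\le b$, Lemma 5.3 gives

$$|f_x(u)-f_x(u')|\le c\|u-u'\|^\eta\,x^\kappa\,\mathbb E\big[(|S|/x)^\eta;\,|S|>x/b\big]\le c\|u-u'\|^\eta,$$

uniformly in $x>0$. Moreover, for fixed $u$, (5.4) gives

$$0\le f_x(u)-\mathbb Ef_x(U_1)\le x^\kappa\frac{\langle u,\mathbf C\rangle}{\delta x}\,\mathbb P\big(\langle U_1,S\rangle>x-\langle u,\mathbf C\rangle\big)=O(1/x).$$

Hence every sequence tending to infinity has a subsequence $(x_n)$ along which $f_{x_n}$ converges locally uniformly to some $f$. By the last two displays, (5.5) and dominated convergence, $f/e$ is admissible. Lemma 5.4 gives $f=c_\delta e$ for a constant $c_\delta$.

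Take a diagonal subsequence for $\delta=1,1/2,1/3,\dots$ and use (5.5). We obtain $c_*\in[0,\infty)$ such that

$$F_{x_nv}(u)\to c_*e(u)\qquad\text{for all }u\in\mathcal K,\ v>0.\tag{5.6}$$

*Step* 2: *the constant.* Put

$$m_x(u)=\mathbb E\min(\langle u,S\rangle,x)^\kappa=\kappa\int_0^xF_y(u)\,\frac{dy}y.$$

Let $U_0\sim\nu$, $\ell=|U_1|$ and $\hat U=U_1/\ell$. Terms with $\ell=0$ are read as zero.

Apply Lemma 5.2(i) to the $\kappa$-homogeneous extension of $m_x|_\Omega$. This gives $\mathbb Em_x(U_0)=\mathbb E[\ell^\kappa m_x(\hat U)]$. Since $m_x(U_1)=\ell^\kappa m_{x/\ell}(\hat U)$,

$$\mathbb E[m_x(U_0)-m_x(U_1)]=\kappa\,\mathbb E\Big[\ell^\kappa\int_{1/\ell}^1F_{xv}(\hat U)\,\frac{dv}v\Big].$$

As $J$ is open, $\mathbb E[\ell^\kappa|\log\ell|]<\infty$. By (5.6) and dominated convergence, the right-hand side tends along $(x_n)$ to the finite limit $c_*\kappa\,\mathbb E[e(U_1)\log\ell]$.

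By (5.4) and monotone convergence, the left-hand side increases to

$$D=\mathbb E\big[(\langle U_0,\mathbf C\rangle+\langle U_1,S\rangle)^\kappa-\langle U_1,S\rangle^\kappa\big].$$

This is positive because $\nu(u^{(1)}\ne0)>0$. Thus

$$c_*\kappa\,\mathbb E[e(U_1)\log\ell]=D>0.$$

So $c_*$ is positive and does not depend on the subsequence. This proves the first limit, with $\psi=c_*e$.

Finally, $w^TX_0\overset d=(w^TH_0w)^{1/2}\zeta$, with $\zeta$ symmetric and independent of $H_0$. Relation (5.1) follows by conditioning on $\zeta$ and using the bound $F_x(u)\le c|u|^\kappa$. □

EXAMPLE 5.5. Under T.1, condition T.2 holds for Lebesgue almost every pair $(A,B)$ in the BEKK model of Section 4.1.

Suppose that $A$ and $B$ are invertible, that $L=(B^T)^{-1}A^T$ has distinct eigenvalues, and that the matrix of $B^T$ in a complex eigenbasis of $L$ has no zero entry. Using $(L,B)$ as coordinates, one sees that these conditions fail only on a null set.

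Let $V_t$ be the range of $U_t$. Then $V_{t+1}=B^TV_t+\mathbb RW_t$, and $W_t$ has full support in $A^TV_t$. So the dimension never decreases, and it increases with positive probability unless $V_t$ is $L$-invariant.

If $V_t$ is $L$-invariant, nonzero and proper, then $V_{t+1}=B^TV_t$ is not $L$-invariant. Indeed, invariant subspaces are spanned by eigenvectors, and $B^T$ has no zero entry in that basis. Hence $V_{2d}=\mathbb R^d$ with positive probability, and then $A^TU_{2d}A$ is positive definite.

**6. Invertibility and consistency of the QMLE.** Let the coefficients in (1.2) depend continuously on a parameter $\theta$ in a compact set $K$, and let them satisfy the positivity assumptions of Section 1. Given the data and an arbitrary $\hat s_0\in\mathcal K$, define

$$\hat s_{t+1}(\theta)=\mathbf C(\theta)+\mathbf B(\theta)\hat s_t(\theta)+\mathbf A(\theta)(X_tX_t^T),\qquad\hat h_t=\hat s_t^{(1)}.\tag{6.1}$$

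The QMLE $\hat\theta_n$ maximizes

$$\hat L_n(\theta)=-\frac12\sum_{t=1}^n\big(\log\det\hat h_t(\theta)+X_t^T\hat h_t(\theta)^{-1}X_t\big)$$

over $K$. We assume the following.

C.1 The data come from a stationary solution with parameter $\theta_0\in K$.

C.2 $\rho(\mathbf B(\theta))<1$ for all $\theta\in K$.

At $\theta_0$, condition C.2 follows from C.1. By compactness, $\sup_K\|\mathbf B(\theta)^n\|\le c\lambda^n$ for some $\lambda<1$. By Theorem 3.2, $(X_t)$ is ergodic and has a moment of positive order. Hence (6.1) is a contractive SRE in the sense of [26], and its stationary solution

$$s_t(\theta)=\sum_{k\ge0}\mathbf B(\theta)^k\big[\mathbf C(\theta)+\mathbf A(\theta)(X_{t-1-k}X_{t-1-k}^T)\big]$$

converges uniformly on $K$ a.s. Put $h_t=s_t^{(1)}$. We add the usual identifiability condition.

C.3 If $\theta\in K$ and $h_0(\theta)=H_0$ a.s., then $\theta=\theta_0$.

COROLLARY 6.1. *Every stationary solution is invertible: $\hat h_t(\theta_0)-H_t\to0$ exponentially fast a.s. Under C.1–C.3, $\hat\theta_n\to\theta_0$ a.s.*

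The argument is the classical one of [8, 15, 17, 26]. The new point is that ergodicity and the moment condition now follow from stationarity alone.

PROOF. We have $\hat s_t-s_t=\mathbf B^t(\hat s_0-s_0)$, so $\sup_K\|\hat h_t-h_t\|=O(\lambda^t)$ a.s. Also

$$S_t-s_t(\theta_0)=\mathbf B(\theta_0)^n(S_{t-n}-s_{t-n}(\theta_0)),$$

and the right-hand side tends to zero in probability as $n\to\infty$. Hence $h_t(\theta_0)=H_t$. Taking $K=\{\theta_0\}$ proves invertibility.

Let $L_n=\sum_{t\le n}\ell_t$ be the quasi-likelihood with $h_t$ in place of $\hat h_t$. Since $h_t,\hat h_t\ge cI$ for $t\geq1$,

$$\sup_K|\hat L_n-L_n|=O\Big(\sum_{t\ge1}\lambda^t(1+|X_t|^2)\Big)=O(1)\quad\text{a.s.}$$

The function $\ell_0$ is continuous and bounded above by a constant. By Theorem 3.2(iii), $\log\det h_0(\theta)$ is integrable, and so is $\ell_0(\theta_0)$. With $\Gamma=h_0(\theta)^{-1}H_0$,

$$\mathbb E\ell_0(\theta_0)-\mathbb E\ell_0(\theta)=\tfrac12\,\mathbb E[\operatorname{tr}\Gamma-\log\det\Gamma-d].$$

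By C.3 this is positive for $\theta\ne\theta_0$.

By monotone convergence, each $\theta\ne\theta_0$ has a neighborhood $V$ with $\mathbb E\sup_V\ell_0<\mathbb E\ell_0(\theta_0)$. Cover the complement of an open neighborhood of $\theta_0$ by finitely many such sets. The ergodic theorem shows that, a.s., $\hat\theta_n$ eventually lies in none of them. □

## REFERENCES

[1] BASRAK, B., DAVIS, R. A. and MIKOSCH, T. (2002). A characterization of multivariate regular variation. *Ann. Appl. Probab.* **12** 908–920.

[2] BASRAK, B., DAVIS, R. A. and MIKOSCH, T. (2002). Regular variation of GARCH processes. *Stochastic Process. Appl.* **99** 95–115.

[3] BLASQUES, F., GORGI, P., KOOPMAN, S. J. and WINTENBERGER, O. (2018). Feasible invertibility conditions and maximum likelihood estimation for observation-driven models. *Electron. J. Stat.* **12** 1019–1052.

[4] BOLLERSLEV, T., ENGLE, R. F. and WOOLDRIDGE, J. M. (1988). A capital asset pricing model with time-varying covariances. *J. Political Economy* **96** 116–131.

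[5] BOUGEROL, P. and PICARD, N. (1992). Stationarity of GARCH processes and of some nonnegative time series. *J. Econometrics* **52** 115–127.

[6] BOUSSAMA, F., FUCHS, F. and STELZER, R. (2011). Stationarity and geometric ergodicity of BEKK multivariate GARCH models. *Stochastic Process. Appl.* **121** 2331–2360.

[7] CLINE, D. B. H. (2007). Stability of nonlinear stochastic recursions with application to nonlinear AR-GARCH models. *Adv. in Appl. Probab.* **39** 462–491.

[8] COMTE, F. and LIEBERMAN, O. (2003). Asymptotic theory for multivariate GARCH processes. *J. Multivariate Anal.* **84** 61–84.

[9] ENGLE, R. F. and KRONER, K. F. (1995). Multivariate simultaneous generalized ARCH. *Econometric Theory* **11** 122–150.

[10] FELLER, W. (1971). *An Introduction to Probability Theory and Its Applications* **2**, 2nd ed. Wiley, New York.

[11] FRANCQ, C. and ZAKOÏAN, J.-M. (2012). QML estimation of a class of multivariate asymmetric GARCH models. *Econometric Theory* **28** 179–206.

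[12] GAUTIÉ, T., BOUCHAUD, J.-P. and LE DOUSSAL, P. (2021). Matrix Kesten recursion, inverse-Wishart ensemble and fermions in a Morse potential. *J. Phys. A* **54** 255201.

[13] GOLDIE, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* **1** 126–166.

[14] GUIVARC'H, Y. and LE PAGE, É. (2016). Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. *Ann. Inst. H. Poincaré Probab. Statist.* **52** 503–574.

[15] HAFNER, C. M. and PREMINGER, A. (2009). On asymptotic theory for multivariate GARCH models. *J. Multivariate Anal.* **100** 2044–2054.

[16] HOLLEY, R. and LIGGETT, T. M. (1981). Generalized potlatch and smoothing processes. *Z. Wahrsch. Verw. Gebiete* **55** 165–195.

[17] JEANTHEAU, T. (1998). Strong consistency of estimators for multivariate ARCH models. *Econometric Theory* **14** 70–86.

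[18] KESTEN, H. (1973). Random difference equations and renewal theory for products of random matrices. *Acta Math.* **131** 207–248.

[19] KINGMAN, J. F. C. (1961). A convexity property of positive matrices. *Quart. J. Math.* **12** 283–284.

[20] MATSUI, M. and PEDERSEN, R. S. (2022). Characterization of the tail behavior of a class of BEKK processes: A stochastic recurrence equation approach. *Econometric Theory* **38** 1–34.

[21] NELSON, D. B. (1990). Stationarity and persistence in the GARCH(1,1) model. *Econometric Theory* **6** 318–334.

[22] NIELSEN, H. B. and RAHBEK, A. (2014). Unit root vector autoregression with volatility induced stationarity. *J. Empirical Finance* **29** 144–167.

[23] PEDERSEN, R. S. and WINTENBERGER, O. (2018). On the tail behavior of a class of multivariate conditionally heteroskedastic processes. *Extremes* **21** 261–284.

[24] SOROKIN, A. (2011). Non-invertibility in some heteroscedastic models. arXiv:1104.3318.

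[25] STELZER, R. (2008). On the relation between the vec and BEKK multivariate GARCH models. *Econometric Theory* **24** 1131–1136.

[26] STRAUMANN, D. and MIKOSCH, T. (2006). Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: A stochastic recurrence equations approach. *Ann. Statist.* **34** 2449–2495.

[27] WINTENBERGER, O. (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. *Scand. J. Statist.* **40** 846–867.
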